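\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddbar}{\sqrt{-1} \partial \overline{\partial}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\tg}{\tilde{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of plurisubharmonic envelopes]{A short proof of the optimal regularity of plurisubharmonic envelopes on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chu and Zhou that a $C^{1,1}$ function on a compact Hermitian manifold has a $C^{1,1}$ plurisubharmonic envelope. The uniform $C^2$ bound for the approximating Monge-Amp\`ere equations is obtained from the $C^0$ bound by one application of the maximum principle. No prior gradient or Laplacian estimate is used, and there are no third order terms to estimate.
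\end{abstract}
\maketitle

\section{Introduction}

Envelopes of plurisubharmonic functions solve the obstacle problem of pluripotential theory, and their regularity has been studied since the work of Bedford and Taylor \cite{BT} on domains in $\mathbb{C}^n$. On a compact Hermitian manifold $(M,\omega)$ of complex dimension $n$, the \emph{plurisubharmonic envelope} of a function $f$ is
\begin{equation*}
\vp_f(x)=\sup\{u(x)\ |\ u\in PSH(M,\omega),\ u\leq f\},
\end{equation*}
where $PSH(M,\omega)$ consists of the quasi-plurisubharmonic functions $u$ with $\omega+\ddbar u\geq0$. For K\"ahler $\omega$ and smooth $f$, the Laplacian of $\vp_f$ is bounded \cite{BD,Be}, and Berman \cite{Be09} obtained $C^{1,1}$-regularity for integral classes. The latter result was extended to all K\"ahler classes by Tosatti \cite{To} and, independently, to all Hermitian metrics by Chu and Zhou \cite{CZ}. In general $\vp_f$ is not $C^2$, even for smooth $f$ \cite[Section 4]{CZ}.

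Following Berman \cite{Be}, both \cite{To} and \cite{CZ} approximate $\vp_f$ by the solutions $\vp_\ve$ of
\begin{equation}\label{CMA}
(\omega+\ddbar\vp)^n=e^{\frac1\ve(\vp-f)}\omega^n,\qquad \omega+\ddbar\vp>0.
\end{equation}
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{CZ} with the constants and the convergence made explicit.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a compact Hermitian manifold and $f\in C^{1,1}(M)$. For each $\ve\in(0,1)$, equation \eqref{CMA} has a unique solution $\vp_\ve\in C^2(M)$, and
\begin{equation*}
\|\vp_\ve\|_{C^2(M)}\leq C,\qquad \|\vp_\ve-\vp_f\|_{L^\infty(M)}\leq C\ve+n\ve|\log\ve|,
\end{equation*}
where $C$ depends only on $(M,\omega)$ and $\|f\|_{C^{1,1}}$. Consequently $\vp_f\in C^{1,1}(M)$, and $\vp_\ve\to\vp_f$ in $C^{1,\alpha}(M)$ for all $\alpha\in(0,1)$ as $\ve\to0$.
\end{theorem}

The proofs in \cite{CZ,To} start from a gradient or Laplacian estimate and then follow Chu, Tosatti and Weinkove \cite{CTW1,CTW2}. One perturbs the real Hessian to make its largest eigenvalue $\lambda_1$ smooth, and applies the maximum principle to $\log\lambda_1$ plus lower order terms. The logarithm produces a negative third order term, and most of the work goes into absorbing it. In the Hermitian case this involves the case analysis of \cite[Section 5]{CTW1}.

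Our idea is to let a vector field compensate for the weight, so that no logarithm of the Hessian is needed. We maximize $e^{-h(\vp)}(\nabla^2\vp+d\vp\otimes d\vp)$ over unit tangent vectors, where $\nabla$ is the Chern connection and $h$ is a quadratic polynomial. We extend the maximizing vector to a local \emph{holomorphic} vector field $X$ for which $e^{h(\vp)}|X|^2$ is stationary at the maximum point. Since the maps $z\mapsto z+tX(z)$ are holomorphic, the inequality $\mu-\log\mu\geq1$ gives the required lower bound for the linearized operator directly.

Several ingredients come from earlier work. Deforming a solution by holomorphic maps to bound its second derivatives goes back to \cite{BT}. It is used in \cite{Bl00,Be09} and, with vector fields on domains in $\mathbb{C}^n$, in Krylov's method \cite{Kr,DS} and in the recent paper \cite{GMYZ}. The argument closest to ours is that of B\l ocki \cite{Bl12}, who extends a vector maximizing the real Hessian and obtains the estimate on K\"ahler manifolds of nonnegative bisectional curvature. The freedom to prescribe the first derivatives of such an extension is used for the complex Hessian in \cite[Lemma 3.2]{TW}. Weights depending on $\vp$ originate in \cite{Aub,Yau}, and concave ones appear in \cite{Bl09}. What we add is the choice of $X$ above, which works without any curvature assumption.

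Section 2 contains the a priori estimate and is self-contained. In Section 3 we deduce Theorem \ref{main}. Two results are quoted there, and they serve only to construct $\vp_\ve$ for each fixed $\ve$.

\section{The a priori estimate}

In this section $f$ is smooth, $\ve\in(0,1)$, and $\vp$ is a smooth solution of \eqref{CMA}. We put $\tom=\omega+\ddbar\vp$, and write $g_{i\bar j}$ and $\tg_{i\bar j}$ for the coefficients of $\omega$ and $\tom$. The letter $C$ stands for constants that depend only on $(M,\omega)$ and an upper bound for $\|f\|_{C^2}$. We call such constants uniform.

We begin with the standard zero order estimate (cf. \cite{Be,CZ}).

\begin{proposition}\label{zero}
We have $\min_Mf\leq\vp\leq f+C\ve$. In particular, $|\vp|\leq C$ and $\tom^n\leq C\omega^n$.
\end{proposition}

\begin{proof}
At a minimum point of $\vp$ we have $\tom\geq\omega$, so $\vp\geq f$ there by \eqref{CMA}. At a maximum point of $\vp-f$ we have $0<\tom\leq\omega+\ddbar f\leq C\omega$, so $\vp-f\leq C\ve$ there.
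\end{proof}

In holomorphic coordinates we identify a real tangent vector $\eta^i\partial_i+\overline{\eta^i}\partial_{\bar i}$ with $\eta=(\eta^i)\in\mathbb{C}^n$, so that the complex structure $J$ is multiplication by $\sqrt{-1}$. We set $|\eta|_g^2=g_{i\bar j}\eta^i\overline{\eta^j}$ and $\partial u(\eta)=u_i\eta^i$, and write $D$ for the real derivative in the coordinates. The Hessian of a real function $u$ with respect to the Chern connection $\nabla$ satisfies
\begin{equation}\label{hess}
\nabla^2u(\eta,\eta)=D^2u(\eta,\eta)-Du(\Gamma(\eta,\eta)),\qquad \Gamma(\eta,\eta)^k=\Gamma^k_{ij}\eta^i\eta^j,
\end{equation}
where $\Gamma_{ij}^k=g^{k\bar l}\partial_ig_{j\bar l}$. We use this connection because $\Gamma$ is complex bilinear. Let $SM$ be the unit tangent bundle, and define the quadratic form
\begin{equation*}
Q(\eta)=\nabla^2\vp(\eta,\eta)+d\vp(\eta)^2.
\end{equation*}
An upper bound for $Q$ controls both the Hessian and the gradient.

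\begin{lemma}\label{control}
{\rm(1)} If $K\geq0$ and $Q(\eta)\leq K|\eta|_g^2$ on $T_pM$, then $|\nabla^2\vp(\eta,\eta)|\leq(K+4)|\eta|^2_g$ on $T_pM$.

{\rm(2)} We have $\max_{SM}d\vp(\eta)^2\leq\max_{SM}Q$.
\end{lemma}

\begin{proof}
The upper bound in (1) is clear. The lower bound follows from it, because $\Gamma(J\eta,J\eta)=-\Gamma(\eta,\eta)$ and therefore
\begin{equation*}
\nabla^2\vp(\eta,\eta)+\nabla^2\vp(J\eta,J\eta)=4\vp_{i\bar j}\eta^i\overline{\eta^j}\geq-4|\eta|_g^2.
\end{equation*}
For (2), let $\eta$ maximize $d\vp$ on $SM$, and let $\gamma$ be the $\nabla$-geodesic with $\gamma'(0)=\eta$. It has unit speed, so $(\vp\circ\gamma)'$ is maximal at $0$. Hence $\nabla^2\vp(\eta,\eta)=(\vp\circ\gamma)''(0)=0$, that is, $d\vp(\eta)^2=Q(\eta)$.
\end{proof}

\begin{proposition}\label{second}
We have $\|\vp\|_{C^2(M)}\leq C$.
\end{proposition}

\begin{proof}
Let $C_0>0$ be a constant depending only on $(M,\omega)$, whose size is specified in Lemmas \ref{upper} and \ref{connection} below. Put
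\begin{equation*}
h(s)=As-\tfrac12s^2,\qquad A=2C_0+1+\sup_M|\vp|.
\end{equation*}
By Proposition \ref{zero},
\begin{equation}\label{h}
|h(\vp)|\leq C,\qquad 2C_0+1\leq h'(\vp)\leq C,\qquad h''=-1.
\end{equation}
Suppose that $e^{-h(\vp)}Q$ attains its maximum over $SM$ at $\xi\in T_pM$, and let $K=Q(\xi)$. By Lemma \ref{control}(2) and \eqref{h}, $0\leq\max_{SM}Q\leq CK$. In view of Lemma \ref{control} and \eqref{hess}, it is enough to prove $K\leq C$. So we may assume
\begin{equation}\label{large}
K\geq1,\qquad K\geq\nabla^2f(\xi,\xi)+df(\xi)^2.
\end{equation}

Choose holomorphic coordinates $z$ centered at $p$ such that $g_{i\bar j}(0)=\delta_{ij}$, $\Gamma(\eta,\eta)=0$ at $0$ for all $\eta$, and the derivatives of $g_{i\bar j}$ at $0$ up to order three are bounded in terms of $(M,\omega)$. Such coordinates are obtained from a fixed finite atlas by an affine change followed by $z^k\mapsto z^k+\frac12\Gamma^k_{ij}(0)z^iz^j$. By \eqref{hess} and Lemma \ref{control}, at $0$ we have
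\begin{equation}\label{bounds}
|D^2\vp(\eta,\eta')|\leq5K|\eta||\eta'|,\qquad |D\vp|\leq C\sqrt K.
\end{equation}
Let $e_1,\dots,e_n$ be a $\tg(0)$-unitary basis of $\mathbb{C}^n$. For a real function $u$ defined near $0$ we write, with all terms evaluated at $0$,
\begin{equation*}
Lu=\tg^{i\bar j}u_{i\bar j}=\frac14\sum_a\big(D^2u(e_a,e_a)+D^2u(Je_a,Je_a)\big),\qquad
|\partial u|^2_{\tg}=\sum_a|\partial u(e_a)|^2.
\end{equation*}
We also set
\begin{equation*}
T=\mathrm{tr}_{\tom}\omega(0)=\sum_a|e_a|^2,\qquad N=T+|\partial\vp|^2_{\tg},
\end{equation*}
and note that $L\vp=n-T$.

We now extend $\xi$. Regard it as a constant vector, so that $|\xi|_g^2=g_{i\bar j}(z)\xi^i\overline{\xi^j}$ is a function of $z$. Define a complex linear form $\ell$ and a holomorphic vector field $X$ by
\begin{equation*}
\ell=-\partial\big(h(\vp)+\log|\xi|_g^2\big)(0),\qquad X(z)=(1+\ell(z))\,\xi.
\end{equation*}
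Since $|\ell(\eta)|\leq C(|\partial\vp(\eta)|+|\eta|)$, we have
\begin{equation}\label{ell}
|\ell(\xi)|\leq C\sqrt K,\qquad \sum_a\big(|e_a|+|\ell(e_a)|\big)^2\leq CN.
\end{equation}
By \eqref{hess}, near $0$ we can write $Q(X)=w+v^2-E$, where
\begin{equation*}
v=D\vp(X),\qquad w=D^2\vp(X,X),\qquad E=D\vp(\Gamma(X,X)).
\end{equation*}
In particular, $w(0)+v(0)^2=K$. The next three lemmas estimate $L(Q(X))$, $L(w+v^2)$ and $LE$.

\begin{lemma}\label{upper}
We have $L(Q(X))\leq CK-KN-C_0KT$.
\end{lemma}

\begin{proof}
Consider
\begin{equation*}
\rho=h(\vp)+\log|X|_g^2=h(\vp)+\log|\xi|_g^2+\log|1+\ell|^2.
\end{equation*}
The choice of $\ell$ gives $d\rho(0)=0$. By maximality, $Q(X)\leq Ke^{\rho-\rho(0)}$ near $0$, with equality at $0$. Hence $L(Q(X))\leq KL\rho$. The function $\log|1+\ell|^2$ is pluriharmonic, and $L\log|\xi|_g^2\leq C_0T$ if $C_0$ is large in terms of $(M,\omega)$. Using \eqref{h}, we get
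\begin{equation*}
L\rho\leq h'(\vp)(n-T)-|\partial\vp|^2_{\tg}+C_0T\leq C-N-C_0T.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lower}
We have $L(w+v^2)\geq2|\partial v|^2_{\tg}-CK-C\sqrt K\,N$.
\end{lemma}

\begin{proof}
For small real $t$, let $\Phi_t(z)=z+tX(z)$. Then $v$ and $w$ are the first and second $t$-derivatives of $\vp\circ\Phi_t$ at $t=0$. Moreover $\Phi_t(0)=t\xi$, and the differential of $\Phi_t$ is $\eta\mapsto\eta+t\ell(\eta)\xi$, which has complex determinant $1+t\ell(\xi)$. Let $\mu_a(t)>0$ be the eigenvalues of $\Phi_t^*\tom$ with respect to $\tom$ at $0$. As $\Phi_t$ is holomorphic, $\Phi_t^*\tom=\Phi_t^*\omega+\ddbar(\vp\circ\Phi_t)$. This identity and equation \eqref{CMA} give, respectively,
\begin{align*}
\sum_a\mu_a(t)&=L(\vp\circ\Phi_t)+\sum_a|e_a+t\ell(e_a)\xi|^2_{g(t\xi)},\\
\sum_a\log\mu_a(t)&=\frac1\ve(\vp-f)(t\xi)+\log\det g(t\xi)+\log|1+t\ell(\xi)|^2-\log\det\tg(0).
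\end{align*}
Since $\mu_a(0)=1$ and $\mu-\log\mu$ is minimal at $\mu=1$, the function
\begin{equation}\label{min}
t\longmapsto L(\vp\circ\Phi_t)-\frac1\ve(\vp-f)(t\xi)-R(t)
\end{equation}
has a minimum at $t=0$, where
\begin{equation*}
R(t)=\log\det g(t\xi)+\log|1+t\ell(\xi)|^2-\sum_a|e_a+t\ell(e_a)\xi|^2_{g(t\xi)}.
\end{equation*}
The first two derivatives of the middle term at $t=0$ are $2\,\mathrm{Re}\,\ell(\xi)$ and $-2\,\mathrm{Re}(\ell(\xi)^2)$. Those of the last sum are at most $C\sum_a(|e_a|+|\ell(e_a)|)^2$ in absolute value. So \eqref{ell} yields
\begin{equation}\label{R}
|R'(0)|\leq C(\sqrt K+N),\qquad |R''(0)|\leq C(K+N).
\end{equation}
The first and second order conditions for the minimum of \eqref{min} read
\begin{equation*}
Lv=\frac1\ve\big(v-Df(\xi)\big)+R'(0),\qquad
Lw\geq\frac1\ve\big(w-D^2f(\xi,\xi)\big)+R''(0),
\end{equation*}
with all functions evaluated at $0$. Since $w+v^2=K$ there,
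\begin{align*}
L(w+v^2)&=Lw+2vLv+2|\partial v|^2_{\tg}\\
&\geq\frac1\ve\Big(K-D^2f(\xi,\xi)-Df(\xi)^2+\big(v-Df(\xi)\big)^2\Big)\\
&\qquad+R''(0)+2vR'(0)+2|\partial v|^2_{\tg}.
\end{align*}
The coefficient of $1/\ve$ is nonnegative by \eqref{large}. The lemma follows from \eqref{R} and $|v(0)|\leq C\sqrt K$.
\end{proof}

\begin{lemma}\label{connection}
We have $|LE|\leq C_0KT+C\sqrt K\,N$.
\end{lemma}

\begin{proof}
Let $G(z)$ be the value of $\Gamma(\xi,\xi)$ at $z$. Then $G(0)=0$, and $DG(0)$ and $D^2G(0)$ are bounded in terms of $(M,\omega)$. By complex bilinearity, $E=D\vp\big((1+\ell)^2G\big)$. As $G(0)=0$, at $0$ we find
\begin{equation*}
D^2E(\eta,\eta)=2D^2\vp\big(\eta,DG(\eta)\big)+D\vp\big(D^2G(\eta,\eta)+4\ell(\eta)DG(\eta)\big).
\end{equation*}
By \eqref{bounds}, if $C_0$ is large in terms of $(M,\omega)$, then
\begin{equation*}
|D^2E(\eta,\eta)|\leq C_0K|\eta|^2+C\sqrt K\big(|\eta|+|\ell(\eta)|\big)^2.
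\end{equation*}
Now sum over $\eta=e_a,Je_a$ and apply \eqref{ell}.
\end{proof}

We return to the proof of Proposition \ref{second}. Since $w+v^2=Q(X)+E$, the three lemmas give a uniform constant $C_1$ such that
\begin{equation*}
2|\partial v|^2_{\tg}+KN\leq C_1K+C_1\sqrt K\,N.
\end{equation*}
We may assume $K\geq4C_1^2$. Then the last term is at most $KN/2$, so
\begin{equation}\label{end}
T+|\partial\vp|^2_{\tg}=N\leq C,\qquad |\partial v|^2_{\tg}\leq CK.
\end{equation}
At $p$, each eigenvalue of $\tom$ with respect to $\omega$ is at least $1/T$, and their product is at most $C$ by Proposition \ref{zero}. Hence $\tom\leq C\omega$ at $p$. Now \eqref{end} shows that $|D\vp(0)|\leq C$ and $|Dv(0)|\leq C\sqrt K$, and in particular $|v(0)|+|\ell(\xi)|\leq C$. Differentiating $v=D\vp(X)$ in the direction $\xi$ at $0$, we obtain
\begin{equation*}
C\sqrt K\geq Dv(\xi)=w(0)+D\vp\big(\ell(\xi)\xi\big)=K-v(0)^2+D\vp\big(\ell(\xi)\xi\big)\geq K-C.
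\end{equation*}
Therefore $K\leq C$.
\end{proof}

\section{Regularity of envelope}

To construct $\vp_\ve$ we use the following two results. The first is due to Aubin \cite{Aub} and Yau \cite{Yau} in the K\"ahler case. The second is an estimate of Evans-Krylov type, and is needed only because $f$ may fail to be smooth.

\begin{theorem}[Cherrier \cite{Ch}]\label{exist}
If $(M,\omega)$ is a compact Hermitian manifold, $f\in C^\infty(M)$ and $\ve>0$, then \eqref{CMA} has a smooth solution.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{TWWY}}]\label{EK}
Let $(M,\omega)$ be a compact Hermitian manifold, and let $u\in C^2(M)$ satisfy $\omega+\ddbar u>0$ and $(\omega+\ddbar u)^n=e^\psi\omega^n$. If $\|u\|_{C^2}+\|\psi\|_{C^1}\leq B$, then $\|u\|_{C^{2,\alpha}}\leq B'$, where $\alpha\in(0,1)$ and $B'$ depend only on $(M,\omega)$ and $B$.
\end{theorem}

Next we prove the convergence for smooth $f$. The comparison is that of \cite{Be,CZ}. We apply it directly to nonsmooth competitors, so that no regularization theorem is required.

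\begin{lemma}\label{conv}
Let $f\in C^\infty(M)$ and $\ve\in(0,1)$, and let $\vp_\ve$ be a smooth solution of \eqref{CMA}. Then
\begin{equation*}
\vp_\ve-C\ve\leq\vp_f\leq\vp_\ve+2\ve\|f\|_{L^\infty}+n\ve|\log\ve|.
\end{equation*}
\end{lemma}

\begin{proof}
By Proposition \ref{zero}, $\vp_\ve-C\ve$ is a competitor in the definition of $\vp_f$, which gives the first inequality.

For the second, take $u\in PSH(M,\omega)$ with $u\leq f$ and $u\not\equiv-\infty$. The upper semicontinuous function $U=(1-\ve)u-\vp_\ve$ has a finite maximum at some point $x$. With $\tom=\omega+\ddbar\vp_\ve$, we have $\ddbar U\geq\ve\omega-\tom$. If the right hand side were positive in some complex direction at $x$, then $U$ would be strictly subharmonic on a small disc through $x$, which is impossible at a maximum. Thus $\tom\geq\ve\omega$ at $x$, and \eqref{CMA} gives $\vp_\ve(x)\geq f(x)+n\ve\log\ve$. It follows that, on all of $M$,
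\begin{equation*}
u-\vp_\ve=U+\ve u\leq U(x)+\ve\|f\|_{L^\infty}\leq-\ve f(x)+n\ve|\log\ve|+\ve\|f\|_{L^\infty}.
\end{equation*}
Taking the supremum over $u$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vp^1,\vp^2$ be $C^2$ solutions of \eqref{CMA} with the same $\ve$ and with data $f^1,f^2$. At a maximum point of $\vp^1-\vp^2$, the equations give $\vp^1-f^1\leq\vp^2-f^2$. By symmetry,
\begin{equation}\label{stab}
\|\vp^1-\vp^2\|_{L^\infty}\leq\|f^1-f^2\|_{L^\infty}.
\end{equation}
This proves uniqueness. The envelopes satisfy the same inequality, because $f\mapsto\vp_f$ is monotone and commutes with adding constants.

Given $f\in C^{1,1}(M)$, mollification in charts and a partition of unity provide smooth functions $f_j\to f$ uniformly, with $\|f_j\|_{C^2}$ bounded in terms of $(M,\omega)$ and $\|f\|_{C^{1,1}}$. Fix $\ve\in(0,1)$, and let $\vp_{\ve,j}$ be the solution with datum $f_j$ given by Theorem \ref{exist}. By Proposition \ref{second} and Lemma \ref{conv},
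\begin{equation}\label{final}
\|\vp_{\ve,j}\|_{C^2}\leq C,\qquad \|\vp_{\ve,j}-\vp_{f_j}\|_{L^\infty}\leq C\ve+n\ve|\log\ve|,
\end{equation}
with $C$ independent of $\ve$ and $j$. By \eqref{stab}, $\vp_{\ve,j}$ converges uniformly to a function $\vp_\ve$ as $j\to\infty$. Since $\ve$ is fixed, Theorem \ref{EK} bounds this sequence in some $C^{2,\alpha}$, so the convergence holds in $C^2$. Hence $\vp_\ve$ solves \eqref{CMA}; the form $\omega+\ddbar\vp_\ve\geq0$ is positive definite because its determinant is positive. As $\vp_{f_j}\to\vp_f$ uniformly, letting $j\to\infty$ in \eqref{final} gives both estimates of the theorem.

Finally, $\vp_f$ is the uniform limit of the family $\vp_\ve$, which is bounded in $C^2(M)$. By the Arzel\`a-Ascoli theorem, $\vp_f\in C^{1,1}(M)$ and the convergence holds in $C^{1,\alpha}(M)$ for every $\alpha\in(0,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aub} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahleriennes compactes}, C. R. Acad. Sci. Paris \textbf{283} (1976), 119--121.

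\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{Be09} R. J. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. \textbf{131} (2009), 1485--1524.

\bibitem{Be} R. J. Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019), 365--394.

\bibitem{BD} R. J. Berman and J.-P. Demailly, \emph{Regularity of plurisubharmonic upper envelopes in big cohomology classes}, in Perspectives in Analysis, Geometry, and Topology, Progr. Math. \textbf{296}, Birkh\"auser, 2012, 39--66.

\bibitem{Bl00} Z. B\l ocki, \emph{The $C^{1,1}$ regularity of the pluricomplex Green function}, Michigan Math. J. \textbf{47} (2000), 211--215.

\bibitem{Bl09} Z. B\l ocki, \emph{A gradient estimate in the Calabi-Yau theorem}, Math. Ann. \textbf{344} (2009), 317--327.

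\bibitem{Bl12} Z. B\l ocki, \emph{On geodesics in the space of K\"ahler metrics}, in Advances in Geometric Analysis, Adv. Lect. Math. \textbf{21}, International Press, 2012, 3--19.

\bibitem{Ch} P. Cherrier, \emph{\'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. (2) \textbf{111} (1987), 343--385.

\bibitem{CTW1} J. Chu, V. Tosatti and B. Weinkove, \emph{The Monge-Amp\`ere equation for non-integrable almost complex structures}, J. Eur. Math. Soc. \textbf{21} (2019), 1949--1984.

\bibitem{CTW2} J. Chu, V. Tosatti and B. Weinkove, \emph{On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE \textbf{3} (2017), Paper No. 15.

\bibitem{CZ} J. Chu and B. Zhou, \emph{Optimal regularity of plurisubharmonic envelopes on compact Hermitian manifolds}, Sci. China Math. \textbf{62} (2019), 371--380; arXiv:1702.05230.

\bibitem{DS} S. Dinew and M. Sroka, \emph{A priori estimates for the complex Monge-Amp\`ere equation after Krylov}, arXiv:2507.21729.

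\bibitem{GMYZ} Z. Gao, X.-N. Ma, B. Yu and D. Zhang, \emph{$C^{1,1}$ regularity global estimates for homogeneous complex Hessian equations on punctured domains}, arXiv:2609.14692.

\bibitem{Kr} N. V. Krylov, \emph{Smoothness of the payoff function for a controllable diffusion process in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 66--96.

\bibitem{To} V. Tosatti, \emph{Regularity of envelopes in K\"ahler classes}, Math. Res. Lett. \textbf{25} (2018), 281--289.

\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 431--453.

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The complex Monge-Amp\`ere equation with a gradient term}, arXiv:1906.10034.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

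\end{thebibliography}

\end{document}
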